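\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\acc}{\mathrm{acc}}

\begin{document}

\title{Amplification, discord, and the exact approach to the classical plateau}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An observer who intercepts $n$ components of a decohering environment can learn all but an exponentially small part of the system's pointer information. The quantum Chernoff bound fixes the exponent $\xi$ of this deficit, but not its prefactor. Here I find the asymptotically exact deficit of the accessible information for mixed, noncommuting records, in any finite dimension and for any number of pointer states. For two pointer states it is $n\kappa P_e$, where $P_e$ is the minimum error probability and $\kappa$ is an explicit single-component quantity with $0<\kappa\le\xi$. Pure records have $\kappa=\xi$. Full-rank records have $\kappa<\xi$, so the Helstrom measurement and Fano's inequality miss the optimum by the factor $\xi/\kappa$. The Holevo quantity and the many-state error probability are obtained with exponentially small relative error. For full-rank records, the Holevo deficit is smaller than the accessible one by a factor of order $n$, so nearly all that the observer fails to learn is discord. These results fix the fragment size that defines redundancy to within one component.
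\end{abstract}

\maketitle

An environment $\E$ that decoheres a system $\Sy$ also keeps records of it. Each component carries away a faint imprint of the pointer states, and a fragment $\F$ of many components amplifies these imprints into a reliable record. Quantum Darwinism traces objectivity to the redundancy of such records \cite{OPZ,Zurek}. Real environments are noisy before they meet the system, so the imprints are mixed states, and they generally do not commute. The question addressed here is how much of the pointer information an observer can extract from them.

When the rest of the environment has decohered $\Sy$ (good decoherence), the joint state is
\begin{equation}
\rho_{\Sy\F}=\sum_{x=1}^{D}|x\rangle\langle x|\otimes A_x,\qquad A_x=p_x\rho_{\F|x},
\end{equation}
where $x$ labels the pointer states and $p_x>0$. The missing information is $H_\Sy=-\sum_xp_x\ln p_x$, in nats. A positive operator-valued measure (POVM) $\Pi=\{\Pi_f\}$ on $\F$ gives the probabilities $q_{xf}=\tr A_x\Pi_f$ and $q_f=\sum_xq_{xf}$. The accessible information $I_\acc$ falls short of the plateau $H_\Sy$ by
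\begin{equation}
\Delta_\acc\equiv H_\Sy-I_\acc=\min_\Pi H_{\Sy|\Pi},\qquad H_{\Sy|\Pi}=\sum_{x,f}q_{xf}\ln\frac{q_f}{q_{xf}},
\end{equation}
and finitely many outcomes attain the minimum \cite{Davies}. The Holevo quantity $\chi$, which here equals the quantum mutual information, falls short by
\begin{equation}
\Delta_\chi\equiv H_\Sy-\chi=\tr\bar A\ln\bar A-\sum_x\tr A_x\ln A_x,\qquad \bar A=\sum_xA_x .
\end{equation}
The difference $\chi-I_\acc$ is the discord for measurements on $\F$.

Touil et al.~\cite{Touil} computed the Holevo quantity with the measurement on the fragment side for a model with pure records. Zwolak \cite{Zwolak} showed that this quantity is $I_\acc$ under good decoherence. For two pure records, $\Delta_\acc=h(P_e)$, where $h$ is the binary entropy and $P_e$ is the minimum probability of misidentifying $x$ \cite{Levitin,Zwolak}. From this he obtained the decay of both deficits, with their prefactors. That identity fails for mixed records and for $D>2$, where Ref.~\cite{Zwolak} relies on Fano's inequality,
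\begin{equation}
\Delta_\acc\le h(P_e)+P_e\ln(D-1), \label{fano}
\end{equation}
and on the quantum Chernoff bound (QCB) for $P_e$ \cite{ZRZ,Audenaert,NS,Li}. These give the exponent, as in the classical problem \cite{Wu}, but not the prefactor.

Much more is now known about $P_e$. Cheng and Liu \cite{CL} determined it up to a constant factor for any $D$, and bounded the binary error on both sides by a harmonic mean of eigenvalues. For $D=2$, Nuradha et al.~\cite{Nuradha} showed that this mean is exact for noncommuting states up to an exponentially smaller term, which gave them the prefactor of the QCB. They also describe a sharp one-shot reduction from many hypotheses to pairs by Lee and Lami. None of this determines $\Delta_\acc$, which depends on the observer's confidence as well as on the guess. For $D=2$, projective measurements attain $I_\acc$ and there is a variational formula for it \cite{Jo}, but I know of no earlier evaluation of its approach to the plateau, beyond the exponent, for general mixed records.

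As in Ref.~\cite{Zwolak}, consider pure decoherence by independent components in a product initial state. For $n$ identical components of dimension $d<\infty$, the conditional states are $\rho_{\F|x}=\rho_x^{\otimes n}$. (Random inhomogeneous fragments reduce to this case, as shown at the end.) All powers are taken on the support, so $\rho^0$ is a projector. The QCB exponent is
\begin{equation}
\xi=\min_{x\ne y}\xi_{xy},\qquad e^{-\xi_{xy}}=\min_{0\le s\le1}\tr\rho_x^s\rho_y^{1-s}.
\end{equation}
Fix a minimizer $s=s_{xy}=1-s_{yx}$ for each pair, and let $\C$ be the set of closest pairs, those $\{x,y\}$ with $\xi_{xy}=\xi$. I assume that $\xi<\infty$ and that
\begin{equation}
[\rho_x^{s},\rho_y^{1-s}]\neq0\qquad\text{for every }\{x,y\}\in\C. \label{nc}
\end{equation}
If $0<s<1$, as is the case for distinct full-rank states, this just says that the closest records do not commute. It also holds for distinct, nonorthogonal pure states.

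Let $a_i,|u_i\rangle$ and $b_j,|v_j\rangle$ be the nonzero eigenvalues and the eigenvectors of $A_x$ and $A_y$. Two sums over the Nussbaum--Szko{\l}a weights \cite{NS} will appear,
\begin{equation}
E_{xy}=\sum_{i,j}|\langle u_i|v_j\rangle|^2\frac{a_ib_j}{a_i+b_j},\qquad
L_{xy}=\sum_{i,j}|\langle u_i|v_j\rangle|^2\frac{a_ib_j\ln(a_i/b_j)}{a_i-b_j},
\end{equation}
with the last fraction extended by continuity. The first is the harmonic mean of Refs.~\cite{CL,Nuradha}. The new ingredient comes from a single component. For a closest pair, define the tilted state $\tau_{xy}$ and the rates
\begin{equation}
\tau_{xy}=e^{\xi}\rho_x^{s/2}\rho_y^{1-s}\rho_x^{s/2},\qquad
k_{xy}=\xi-H(\tau_{xy}\|\rho_x),\qquad
\kappa_{xy}=\max(k_{xy},k_{yx}),\qquad \kappa^-_{xy}=\min(k_{xy},k_{yx}), \label{kappa}
\end{equation}
where $H(\cdot\|\cdot)$ is the quantum relative entropy.

The main result is that, under Eq.~\eqref{nc}, $0<\kappa^-_{xy}\le\kappa_{xy}\le\xi$ and, as $n\to\infty$,
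\begin{equation}
\Delta_\acc=\sum_{\{x,y\}\in\C}\Big[n\kappa_{xy}+O\big(\sqrt{n\ln n}\big)\Big]E_{xy}. \label{main}
\end{equation}
Moreover, for some $\epsilon>0$,
\begin{align}
\Delta_\chi&=\big[1+O(e^{-\epsilon n})\big]\sum_{\C}L_{xy}, \label{hol}\\
P_e&=\big[1+O(e^{-\epsilon n})\big]\sum_{\C}E_{xy}. \label{pe}
\end{align}
Equation~\eqref{pe} extends the binary result of Ref.~\cite{Nuradha} to any $D$. For $D=2$, Eq.~\eqref{hol} is closely related to that result through Frenkel's integral formula for relative entropy \cite{Frenkel}.

Equation~\eqref{main} has a simple reading: when an optimal observer confuses $x$ with $y$, they typically do so at odds of about $e^{n\kappa_{xy}}$ in favor of the wrong answer. The proof shows that nearly all of the minimum error must be made at odds at least this large, and then builds a measurement that makes it at these odds. Below, $C$ and $\epsilon$ are positive constants that depend only on the $p_x$ and $\rho_x$ and may change from line to line. The norm $\|\cdot\|_r$ is the Schatten norm, and $\|\cdot\|$ is the operator norm.

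\emph{Tilted states}. Fix a closest pair, and write $A=A_x$, $B=A_y$, and $T_{ij}=\langle u_i|T|v_j\rangle$ for any operator $T$. Let
\begin{equation}
X=A^{s/2}B^{(1-s)/2},\qquad N=\|X\|_2^2=p_x^sp_y^{1-s}e^{-n\xi}.
\end{equation}
Then $XX^\dagger=N\tau_{xy}^{\otimes n}$ and $X^\dagger X=N\tau_{yx}^{\otimes n}$, so the two tilted states have the same entropy $H_\tau$. In product eigenbases, $|X_{ij}|^2/N$ is a product distribution. Under it, $\ln(a_i/p_x)$ and $\ln(b_j/p_y)$ are each a sum of $n$ bounded, independent, identically distributed terms, with means $\alpha=\tr\tau_{xy}\ln\rho_x$ and $\beta=\tr\tau_{yx}\ln\rho_y$ per term. Thus,
\begin{equation}
k_{xy}=\xi+H_\tau+\alpha,\qquad k_{yx}=\xi+H_\tau+\beta .
\end{equation}
The difference $m=\alpha-\beta$ is the derivative of $\ln\tr\rho_x^s\rho_y^{1-s}$ at its minimizer. It vanishes unless $s=0$ and $m>0$, or $s=1$ and $m<0$. In every case,
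\begin{equation}
\kappa^-_{xy}=\xi+H_\tau+s\alpha+(1-s)\beta,\qquad \kappa_{xy}=\kappa^-_{xy}+|m|. \label{kminus}
\end{equation}

With $z=\ln(a_i/b_j)$ and brackets for the average over this distribution,
\begin{equation}
E_{xy}=N\langle g(z)\rangle,\qquad L_{xy}=N\big\langle g(z)\,z\coth(z/2)\big\rangle,\qquad g(z)=\frac{e^{(1-s)z}}{1+e^z}\le1. \label{tilt}
\end{equation}
If $m\neq0$, then $g(z)\to1$ in probability. If $m=0$, then either $z$ is constant or, by the Berry--Esseen theorem, it lies in a sufficiently wide fixed interval with probability at least $1/(C\sqrt n)$. Therefore,
\begin{equation}
e^{-n\xi}/(C\sqrt n)\le E_{xy}\le e^{-n\xi}\qquad\text{on }\C. \label{Esize}
\end{equation}
For any pair, the same representation gives $E_{xy}\le e^{-n\xi_{xy}}$ and $E_{xy}\le L_{xy}\le CnE_{xy}$, since $|z|\le Cn$. Pairs outside $\C$ thus contribute exponentially less.

The bound $\kappa_{xy}\le\xi$ is positivity of the relative entropy. The bound $\kappa^-_{xy}>0$ is a strict, infinitesimal form of the Araki--Lieb--Thirring inequality \cite{Araki,Hiai}, and it follows by complex interpolation (cf.~Ref.~\cite{SBT}). Let
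\begin{equation}
J(\zeta)=\rho_x^{s\zeta/2}\rho_y^{(1-s)\zeta/2},\qquad
\Psi(\zeta)=e^{\xi}\sum_lw_l^{1-\zeta/2}\langle\phi_l|J(\zeta)|\psi_l\rangle,
\end{equation}
where $J(1)=\sum_l\sqrt{w_l}\,|\phi_l\rangle\langle\psi_l|$ is a singular value decomposition with $w_l>0$ and $\sum_lw_l=e^{-\xi}$. The function $\Psi$ is entire and bounded on the strip $0\le\operatorname{Re}\zeta\le1$. It has $\Psi(1)=1$ and, by Eq.~\eqref{kminus}, $\Psi'(1)=\kappa^-_{xy}/2$. On $\operatorname{Re}\zeta=0$, $J$ is a contraction, so $|\Psi|\le1$. On $\operatorname{Re}\zeta=1$, $\|J\|_2^2=e^{-\xi}$, so Cauchy--Schwarz gives $|\Psi|\le1$. By the three-lines theorem, $|\Psi|\le1$ on the whole strip, and hence $\Psi'(1)\ge0$.

Suppose that $\Psi'(1)=0$. If $\Psi$ were not constant, $\Psi-1$ would have a zero of order at least two at $\zeta=1$. It would then have a positive real part along some direction into the strip, which is impossible. So $\Psi(0)=e^\xi\sum_lw_l\langle\phi_l|\psi_l\rangle=1$, which forces $\phi_l=\psi_l$ for all $l$. Then $J(1)$ is Hermitian and its two factors commute, contrary to Eq.~\eqref{nc}. This proves $\kappa^-_{xy}>0$.

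The rank of $J(\zeta)$ is constant, so $\ln\|J(1/r)\|_{2r}^{2r}$ is differentiable in $r$. At $r=1$ its value is $-\xi$ and its derivative is $-(H_\tau+\xi)-s\alpha-(1-s)\beta=-\kappa^-_{xy}<0$. For a pair outside $\C$, its value at $r=1$ is already below $-\xi$. By continuity, there are $1<r\le3/2$ and $0<\mu\le r-1$ such that, for all pairs and both signs,
\begin{equation}
\big\|J\big((1\pm\mu)/r\big)\big\|_{2r}^{2r}\le e^{-\xi-\epsilon}. \label{gap}
\end{equation}
Reference~\cite{Nuradha} controls the remainder in the binary error with a quantity of the same type.

\emph{The Holevo quantity}. For $\nu=1,2$ and $t>0$, let
\begin{equation}
\Phi_\nu(t)=\sum_x\ln\det\big(I+t^{-\nu}A_x^\nu\big)-\ln\det\Big(I+t^{-\nu}\sum_xA_x^\nu\Big).
\end{equation}
Use $\int_0^T\ln(1+a/t)\,dt=a(1+\ln T)-a\ln a+o(1)$ and $\int_0^\infty\ln(1+a^2/t^2)\,dt=\pi a$ on each eigenvalue. This gives
\begin{equation}
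\int_0^\infty\Phi_1\,dt=\Delta_\chi,\qquad \int_0^\infty\Phi_2\,dt=\pi(1-\Gamma),\qquad \Gamma=\tr\Sigma^{1/2},\quad\Sigma=\sum_xA_x^2 .
\end{equation}

Let $F_x=A_x^\nu(t^\nu+A_x^\nu)^{-1}$, and let $K$ be the $D\times D$ block matrix with zero diagonal and off-diagonal blocks $F_x^{1/2}F_y^{1/2}$. For the block row $Y=t^{-\nu/2}(A_1^{\nu/2},\dots,A_D^{\nu/2})$,
\begin{equation}
I+Y^\dagger Y=\Lambda^{1/2}(I+K)\Lambda^{1/2},\qquad\Lambda=\bigoplus_x\big(I+t^{-\nu}A_x^\nu\big).
\end{equation}
Since $\det(I+YY^\dagger)=\det(I+Y^\dagger Y)$ and $\tr K=0$, we have $\Phi_\nu=\tr[K-\ln(I+K)]$. Also, $I+K\ge\Lambda^{-1}\ge(1+t^{-\nu})^{-1}I$. For $u>-1$ and $1\le r\le3/2$,
\begin{equation}
|u-\ln(1+u)-u^2/2|\le C|u|^{2r}\big(1+\max[0,-\ln(1+u)]\big),
\end{equation}
as one checks separately for $u<-1/2$, $|u|\le1/2$, and $u>1/2$. Applying this to the eigenvalues of $K$ gives
\begin{equation}
\Big|\Phi_\nu(t)-\sum_{x<y}\tr F_xF_y\Big|\le C\big[1+\ln(1+t^{-\nu})\big]\sum_{x<y}\big\|F_x^{1/2}F_y^{1/2}\big\|_{2r}^{2r}. \label{rem}
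\end{equation}

For $0\le\omega\le1$, $F_x^{1/2}$ equals $(A_x/t)^{\omega/2}$ times a contraction that commutes with it. Take $\omega=s(1\pm\mu)/r$ for $x$ and $\omega=(1-s)(1\pm\mu)/r$ for $y$. By Eq.~\eqref{gap}, each term of the last sum is at most $t^{-(1\pm\mu)}e^{-n(\xi+\epsilon)}$. With the lower sign for $t<1$ and the upper sign for $t>1$, the right side of Eq.~\eqref{rem} integrates to $O(e^{-n(\xi+\epsilon)})$. Finally, $\int_0^\infty\tr F_xF_y\,dt$ equals $L_{xy}$ for $\nu=1$ and $\pi E_{xy}/2$ for $\nu=2$. Together with Eq.~\eqref{Esize}, this proves Eq.~\eqref{hol}, as well as
\begin{equation}
2(1-\Gamma)=\sum_\C E_{xy}+O\big(e^{-n(\xi+\epsilon)}\big). \label{Gamma}
\end{equation}

The quantity $\Gamma$ belongs to the quadratically weighted measurement of Holevo and Tyson \cite{Holevo,Tyson}. Restrict the Hilbert space to the support of $\Sigma$. The Kraus operators $M_x=A_x\Sigma^{-1/2}$ obey $\sum_xM_x^\dagger M_x=I$. Expanding the squares gives
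\begin{equation}
\sum_{x,y}\|R_{xy}\|_2^2=2(1-\Gamma),\qquad R_{xy}\equiv M_xA_y^{1/2}-\delta_{xy}A_x^{1/2}. \label{R}
\end{equation}
The terms with $x\neq y$ add up to the error probability of this measurement. Thus $P_e\le2(1-\Gamma)$, which is the upper bound in Eq.~\eqref{pe}.

\emph{Unavoidable errors}. Choose a window $\eta$ with $\sqrt n\le\eta\le n\min_\C\kappa_{xy}/4$. Call a quantity negligible if its modulus is at most
\begin{equation}
Cn^Ce^{-\eta^2/(Cn)}\,e^{-n\xi},
\end{equation}
with $C$ independent of $\eta$, and write $\doteq$ for equality up to such a term. The remainder in Eq.~\eqref{Gamma} is negligible. So are $n^Ce^{-n\xi-\eta/2}$, a negligible term times a power of $n$, and the geometric mean of a negligible term and $e^{-n\xi}$.

For a closest pair, let $X'$ retain only those singular values of $X$ whose squares lie between $Ne^{-nH_\tau-\eta}$ and $Ne^{-nH_\tau+\eta}$. Let $\Theta_A$ project onto the eigenvalues of $A$ with $|\ln a-n\alpha|\le\eta$, and let $\Theta_B$ project onto those of $B$ with $|\ln b-n\beta|\le\eta$. Each of $\|X-X'\|_2^2$, $\|(I-\Theta_A)X\|_2^2$, and $\|X(I-\Theta_B)\|_2^2$ is $N$ times the probability that a sum of $n$ bounded independent terms deviates from its mean by at least $\eta-O(1)$. By Hoeffding's inequality, all three are negligible. Hence $\tilde X=\Theta_AX'\Theta_B$ satisfies
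\begin{equation}
\|X-\tilde X\|_2^2\doteq0,\qquad \operatorname{rank}\tilde X\le e^{nH_\tau+\eta},\qquad\|\tilde X\|^2\le e^{-n(\xi+H_\tau)+\eta}. \label{Xt}
\end{equation}
Define an operator $W$ from the support of $B$ to that of $A$, and two related operators, by
\begin{equation}
W_{ij}=\tilde X_{ij}\,\frac{a_i^{(1-s)/2}b_j^{s/2}}{a_i+b_j},\qquad Z_{xy}=A^{1/2}W,\qquad Z_{yx}=B^{1/2}W^\dagger .
\end{equation}
They have three properties.

First, $\|Z_{xy}\|_2^2+\|Z_{yx}\|_2^2=\sum_{ij}|\tilde X_{ij}|^2g(z)$ and $\tr W^\dagger A^{1/2}B^{1/2}=\sum_{ij}\tilde X_{ij}^*X_{ij}\,g(z)$. Since $g\le1$, Eqs.~\eqref{tilt} and \eqref{Xt} give
\begin{equation}
\|Z_{xy}\|_2^2+\|Z_{yx}\|_2^2\doteq E_{xy}\doteq\tr W^\dagger A^{1/2}B^{1/2}. \label{W1}
\end{equation}

Second, $A$ and $B$ each have at most $(n+1)^d$ spectral projectors, $Q_a$ and $Q'_b$. The operator $W$ is a sum of blocks $Q_a\tilde XQ'_b$ with coefficients at most $\max(a,b)^{-1/2}\le e^{[\eta-n\max(\alpha,\beta)]/2}$. Therefore,
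\begin{equation}
\|W\|\le(n+1)^{2d}e^{-n\kappa_{xy}/2+\eta}. \label{W2}
\end{equation}

Third, let $G_{xy}$ project onto the direct sum over $a$ of the ranges of $Q_a\tilde X$. It commutes with $A_x$. Because $Q_aZ_{xy}$ is $Q_a\tilde X$ times a function of $B$, and because $\tr A_xG_{xy}\le(n+1)^de^{n\alpha+\eta}\operatorname{rank}\tilde X$,
\begin{equation}
G_{xy}Z_{xy}=Z_{xy},\qquad\tr A_xG_{xy}\le(n+1)^de^{-n\xi+n\kappa_{xy}+2\eta}. \label{W3}
\end{equation}
Using $Q'_b\tilde X^\dagger$ in the same way gives a projector $G_{yx}$ for which Eq.~\eqref{W3} holds with $x$ and $y$ exchanged.

Now take a POVM with finitely many outcomes. Let $\hat x(f)$ be a most probable pointer state given $f$, and let $e_f=q_f-q_{\hat x(f)f}$ be the error made on that outcome. Suppose that $\sum_fe_f\le Cne^{-n\xi}$. This holds for the minimum-error POVM by Eq.~\eqref{Gamma}. It also holds for the POVM attaining $I_\acc$: we have $q_{xf}\le q_f/2$ for $x\ne\hat x(f)$, so $\ln2\sum_fe_f\le\Delta_\acc$, and Eq.~\eqref{fano} applies.

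For a closest pair, set $\ell=n\kappa_{xy}-3\eta>0$. Let $T_x$ be the sum of the $\Pi_f$ with $\hat x(f)=x$ and $q_{xf}>e^\ell q_{yf}$, and define $T_y$ with the roles exchanged. Then
\begin{equation}
e_{xy}=\tr BT_x+\tr AT_y
\end{equation}
is the probability of confusing this pair at odds above $e^\ell$. Every outcome in neither sum obeys $\sqrt{q_{xf}q_{yf}}\le e^{\ell/2}e_f$. Indeed, if $\hat x(f)=x$, then $q_{xf}\le e^\ell q_{yf}$ and $q_{yf}\le e_f$. The case $\hat x(f)=y$ is the same, and otherwise both probabilities are at most $e_f$.

Insert $I=\sum_f\Pi_f$ between $A^{1/2}$ and $B^{1/2}$. Using $T_x^2\le T_x$, $T_y^2\le T_y$, and $\|A^{1/2}\Pi_fB^{1/2}\|_1\le\sqrt{q_{xf}q_{yf}}$, we get
\begin{equation}
\big|\tr W^\dagger A^{1/2}B^{1/2}\big|\le\|Z_{xy}\|_2\sqrt{\tr BT_x}+\|Z_{yx}\|_2\sqrt{\tr AT_y}+\|W\|\,e^{\ell/2}\sum_fe_f .
\end{equation}
The last term is negligible by Eq.~\eqref{W2}. Cauchy--Schwarz on the first two terms and Eq.~\eqref{W1} then give $e_{xy}\ge E_{xy}$, up to a negligible term.

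Each error event counted here has a true state and a guess, and these identify its pair. No event is counted twice, and each contributes more than $\ell$ per unit probability to $H_{\Sy|\Pi}$. Up to negligible terms, therefore,
\begin{equation}
P_e\ge\sum_\C E_{xy},\qquad\Delta_\acc\ge\sum_\C(n\kappa_{xy}-3\eta)E_{xy}. \label{lower}
\end{equation}
Taking $\eta$ proportional to $n$ completes the proof of Eq.~\eqref{pe}. Taking $\eta=C_0\sqrt{n\ln n}$, with $C_0$ large, makes negligible terms $o(E_{xy})$ by Eq.~\eqref{Esize}. This gives the lower bound in Eq.~\eqref{main}.

\emph{Optimal inference}. To attain this bound, the observer applies the Kraus operators $M_x$ and then makes a second measurement that grades the confidence in the result. The first step is to locate the errors of the $M_x$. For $x\ne y$, completeness and the definition in Eq.~\eqref{R} give
\begin{equation}
A_x^{1/2}A_y^{1/2}=A_x^{1/2}R_{xy}+R_{yx}^\dagger A_y^{1/2}+\sum_{x'}R_{x'x}^\dagger R_{x'y}.
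\end{equation}
For a closest pair, multiply by $W^\dagger$ and take the trace. The last sum contributes at most $2(1-\Gamma)\|W\|$, which is negligible. By Eq.~\eqref{W1},
\begin{equation}
\operatorname{Re}\tr Z_{xy}^\dagger R_{xy}+\operatorname{Re}\tr Z_{yx}^\dagger R_{yx}\doteq E_{xy}.
\end{equation}
Set $Z_{xy}=0$ for all other indices, including $x=y$. Expanding the squares with Eqs.~\eqref{Gamma}, \eqref{R}, and \eqref{W1} yields
\begin{equation}
\sum_{x,y}\|R_{xy}-Z_{xy}\|_2^2\doteq(1-2+1)\sum_\C E_{xy}=0. \label{rigid}
\end{equation}
Thus, what leaks from $y$ into the outcome $x$ lies almost entirely in the range of $G_{xy}$, which is a subspace that $A_x$ rarely occupies.

For each $x$, list its partners $y_1,\dots,y_{n_x}$ in $\C$ in order of nondecreasing $\kappa_{xy}$ (the list may be empty). Let $G_j$ project onto the span of the ranges of $G_{xy_1},\dots,G_{xy_j}$, with $G_0=0$ and $G_{n_x+1}=I$. The POVM is
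\begin{equation}
\Pi_{(x,j)}=M_x^\dagger(G_j-G_{j-1})M_x,\qquad j=1,\dots,n_x+1. \label{povm}
\end{equation}
Set $\ell_j=n\kappa_{xy_j}+3\eta$ for $j\le n_x$, and $\ell_{n_x+1}=n\xi+3\eta$. On the outcome $(x,j)$, assign probability $1-e^{-\ell_j}$ to $x$ and $e^{-\ell_j}/(D-1)$ to each other pointer state. By Gibbs' inequality, $H_{\Sy|\Pi}$ is at most the average of minus the logarithm of the probability assigned to the true state. There are two kinds of contribution.

Suppose that the true state is $x$. The $G_{xy}$ commute with $A_x$, and dimension is subadditive within each of its eigenspaces. Hence $\tr A_xG_j\le\sum_{l\le j}\tr A_xG_{xy_l}$ for $j\le n_x$. By Eq.~\eqref{W3}, the event has probability at most
\begin{equation}
\big\|G_j(A_x^{1/2}+R_{xx})\big\|_2^2\le2\tr A_xG_j+2\|R_{xx}\|_2^2\le Cn^de^{-n\xi+\ell_j-\eta}.
\end{equation}
The final bound is trivially true for $j=n_x+1$ as well. The cost of the event is $-\ln(1-e^{-\ell_j})\le2e^{-\ell_j}$, so these contributions are negligible.

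Suppose instead that the true state is $y\ne x$. The event has probability $\|(G_j-G_{j-1})R_{xy}\|_2^2$ and cost at most $\ell_j+\ln D=O(n)$. If $y$ is not a partner of $x$, the contribution is negligible by Eq.~\eqref{rigid}. If $y=y_l$, the outcomes with $j>l$ have total probability $\|(I-G_l)R_{xy}\|_2^2\le\|R_{xy}-Z_{xy}\|_2^2$, which is also negligible. Those with $j\le l$ have total probability at most $\|R_{xy}\|_2^2\doteq\|Z_{xy}\|_2^2$ and cost at most $\ell_l+\ln D$. Adding the two orderings of each pair and using Eq.~\eqref{W1} gives
\begin{equation}
\Delta_\acc\le\sum_\C(n\kappa_{xy}+3\eta+\ln D)E_{xy},
\end{equation}
up to a negligible term. With $\eta=C_0\sqrt{n\ln n}$, this matches Eq.~\eqref{lower} and completes the proof of Eq.~\eqref{main}.

The discord follows directly. Since $|z|\le z\coth(z/2)\le|z|+2$, Hoeffding's inequality and Eqs.~\eqref{tilt} and \eqref{Esize} give $L_{xy}=[n|m|+O(\sqrt{n\ln n})]E_{xy}$. Subtracting Eq.~\eqref{hol} from Eq.~\eqref{main} and using Eq.~\eqref{kminus},
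\begin{equation}
\chi-I_\acc=\sum_\C\Big[n\kappa^-_{xy}+O\big(\sqrt{n\ln n}\big)\Big]E_{xy}.
\end{equation}
Whenever the minimizers $s$ are interior, $\kappa^-_{xy}=\kappa_{xy}$. The discord then accounts for all but a vanishing fraction of $\Delta_\acc$, whereas for mutually commuting records it is zero.

For two pure records with overlap $\gamma$, the definitions give $\tau_{xy}=\rho_x$, $\kappa=\xi=-\ln|\gamma|^2$, and
\begin{equation}
E_{12}=p_1p_2|\gamma|^{2n},\qquad L_{12}=\frac{p_1p_2\ln(p_2/p_1)}{p_2-p_1}\,|\gamma|^{2n}.
\end{equation}
Equations~\eqref{main} and \eqref{hol} then reproduce the leading decay found in Ref.~\cite{Zwolak}. For any two records obeying Eq.~\eqref{nc}, $h(P_e)\sim n\xi P_e$, where $\sim$ means that the ratio tends to one. The identity $\Delta_\acc=h(P_e)$ is therefore replaced by
\begin{equation}
\Delta_\acc\sim n\kappa P_e\sim\frac{\kappa}{\xi}\,h(P_e). \label{ratio}
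\end{equation}
For full-rank records, $\tau_{xy}=\rho_x$ would force $\rho_y=\rho_x$, so $\kappa<\xi$. The two-outcome Helstrom measurement leaves a conditional entropy between $P_e\ln(\min_fq_f/P_e)$ and $h(P_e)$. Its deficit thus exceeds the optimum by the asymptotic factor $\xi/\kappa$.

This factor can be large. Take a spin component whose two conditional states have Bloch length $0<b_0<1$ and are separated by an angle $0<\theta<\pi$. Symmetry gives $s=1/2$ and $e^{-\xi}=\cos^2(\theta/2)+\sqrt{1-b_0^2}\,\sin^2(\theta/2)$. The tilted state has determinant $e^{2\xi}(1-b_0^2)/4$, which fixes its Bloch length $b_\tau$. Then
\begin{align*}
H_\tau&=-\xi-\tfrac12\ln\det\rho_x-b_\tau\artanh b_\tau,\\
\alpha&=\tfrac12\ln\det\rho_x+e^\xi b_0\cos^2(\theta/2)\artanh b_0,
\end{align*}
and so
\begin{equation}
\kappa=e^{\xi}b_0\cos^2(\theta/2)\artanh b_0-b_\tau\artanh b_\tau,\qquad b_\tau=\sqrt{1-(1-b_0^2)e^{2\xi}}.
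\end{equation}
As $b_0\to1$, $\kappa/\xi\to1$. For a hot environment, $b_0\to0$, expansion gives $\kappa\sim b_0^4\sin^2\theta/48$ and $\kappa/\xi\sim b_0^2\cos^2(\theta/2)/6$. Fano's inequality then overstates the deficit by an arbitrarily large factor, even when it is given the exact $P_e$.

\emph{Redundancy}. Let the closest records have full rank. Then $0<s<1$, $m=0$, and the terms of $z$ have variance $V=\partial_s^2\ln\tr\rho_x^s\rho_y^{1-s}>0$. If these terms do not lie on a lattice, the local limit theorem \cite{Breiman} gives
\begin{equation}
\sqrt{2\pi nV}\,\langle\varphi(z)\rangle\to\int_{-\infty}^\infty\varphi(z)\,dz
\end{equation}
for continuous, exponentially decaying $\varphi$. (The tails are controlled by the $O(n^{-1/2})$ Berry--Esseen bound on each unit interval.) The two functions in Eq.~\eqref{tilt} integrate to $\pi/\sin\pi s$ and $(\pi/\sin\pi s)^2$. Hence,
\begin{align}
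\Delta_\acc&\sim c_\acc\,n^{1/2}e^{-n\xi},& c_\acc&=\sum_\C\kappa_{xy}\,\frac{\pi}{\sin\pi s}\,\frac{p_x^sp_y^{1-s}}{\sqrt{2\pi V}}, \label{accdecay}\\
\Delta_\chi&\sim c_\chi\,n^{-1/2}e^{-n\xi},& c_\chi&=\sum_\C\Big(\frac{\pi}{\sin\pi s}\Big)^2\frac{p_x^sp_y^{1-s}}{\sqrt{2\pi V}}, \label{holdecay}
\end{align}
where $s$ and $V$ are those of each pair. If the terms lie on a lattice $z_0+\sigma\mathbb Z$ with maximal spacing $\sigma$, each integral is replaced by $\sigma\sum_j\varphi\big(\ln(p_x/p_y)+nz_0+j\sigma\big)$. The spin example has $z_0=0$ and $\sigma=2\artanh b_0$, so its coefficients are again independent of $n$. For two full-rank records, the QCB estimate of the deficit in Ref.~\cite{Zwolak} scales as $ne^{-n\xi}$, and so it is too large by a factor of order $\sqrt n$.

The redundancy $R_\delta$ is the size of the environment divided by $n_\delta$, the smallest fragment size whose deficit is at most $\delta H_\Sy$. Let $\lambda=-\ln(\delta H_\Sy)$. When the coefficients are independent of $n$, taking logarithms of Eqs.~\eqref{accdecay} and \eqref{holdecay} gives, as $\delta\to0$,
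\begin{equation}
n_\delta^{\acc}=\left\lceil\frac{\lambda+\frac12\ln(\lambda/\xi)+\ln c_\acc}{\xi}+o(1)\right\rceil,\qquad
n_\delta^{\chi}=\left\lceil\frac{\lambda-\frac12\ln(\lambda/\xi)+\ln c_\chi}{\xi}+o(1)\right\rceil .
\end{equation}
The common leading term is the universal redundancy of Refs.~\cite{ZRZ,Zwolak}. The remaining terms fix each fragment size to within one component. An observer needs $\xi^{-1}\ln\ln(1/\delta)+O(1)$ more components than the Holevo quantity indicates, a gap that is absent for commuting records.

These results also apply to averages over random fragments of an inhomogeneous environment. Suppose that each component is drawn independently from finitely many types $k$, with probabilities $\pi_k$, and that the observer knows the types. They are independent of $x$ and can be treated as a label that is read without disturbance. The averaged $\Delta_\acc$, $\Delta_\chi$, and $P_e$ are therefore exactly those of the homogeneous problem with $\rho_x=\bigoplus_k\pi_k\rho_{k|x}$.

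In summary, the QCB sets the rate at which information reaches the classical plateau, and a second single-component quantity, $\kappa$ in Eq.~\eqref{kappa}, sets how much an optimal observer still lacks. Equation~\eqref{main} gives this deficit for noncommuting records of any rank and any number of pointer states, and the collective measurement in Eq.~\eqref{povm} attains it. The results are asymptotic and finite dimensional. They do not cover ensembles in which a closest pair violates Eq.~\eqref{nc}, and they are not uniform as the records approach commutation. Within their range, they show that amplification leaves a residue of discord which, although exponentially small, controls the final approach of the accessible information to the plateau.

\begin{thebibliography}{99}
\bibitem{OPZ} H. Ollivier, D. Poulin, and W. H. Zurek, Phys. Rev. Lett. \textbf{93}, 220401 (2004).
\bibitem{Zurek} W. H. Zurek, Nat. Phys. \textbf{5}, 181 (2009).
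\bibitem{Davies} E. B. Davies, IEEE Trans. Inf. Theory \textbf{24}, 596 (1978).
\bibitem{Touil} A. Touil, B. Yan, D. Girolami, S. Deffner, and W. H. Zurek, Phys. Rev. Lett. \textbf{128}, 010401 (2022).
\bibitem{Zwolak} M. Zwolak, \emph{Amplification, inference, and the manifestation of objective classical information}, arXiv:2206.02805.
\bibitem{Levitin} L. B. Levitin, in \emph{Quantum Communications and Measurement} (Plenum, 1995), p. 439.
\bibitem{ZRZ} M. Zwolak, C. J. Riedel, and W. H. Zurek, Phys. Rev. Lett. \textbf{112}, 140406 (2014); Sci. Rep. \textbf{6}, 25277 (2016).
\bibitem{Audenaert} K. M. R. Audenaert et al., Phys. Rev. Lett. \textbf{98}, 160501 (2007).
\bibitem{NS} M. Nussbaum and A. Szko{\l}a, Ann. Stat. \textbf{37}, 1040 (2009).
\bibitem{Li} K. Li, Ann. Stat. \textbf{44}, 1661 (2016).
\bibitem{Wu} B. Wu, A. B. Wagner, I. Issa, and G. E. Suh, \emph{Strong asymptotic composition theorems for mutual information measures}, arXiv:2005.06033.
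\bibitem{CL} H.-C. Cheng and P.-C. Liu, \emph{Multiple quantum hypothesis testing: One-shot pairwise bounds and sharp asymptotics}, arXiv:2606.06246.
\bibitem{Nuradha} T. Nuradha, S. Bhalerao, C. Hirche, M. M. Wilde, and M. Xu, \emph{Super-multiplicativity of the noncommutative minimum and applications to quantum privacy and hypothesis testing}, arXiv:2611.30038.
\bibitem{Jo} S. Jo, \emph{Shor's conjecture is true: Projective measurements suffice for binary accessible information}, arXiv:2609.19003, which identifies the result as a case of a theorem of Fang, Fawzi, and Fawzi. See also arXiv:2609.20600 and arXiv:2609.27992.
\bibitem{Frenkel} P. E. Frenkel, Quantum \textbf{7}, 1102 (2023).
\bibitem{Araki} H. Araki, Lett. Math. Phys. \textbf{19}, 167 (1990).
\bibitem{Hiai} F. Hiai, Linear Multilinear Algebra \textbf{36}, 239 (1994).
\bibitem{SBT} D. Sutter, M. Berta, and M. Tomamichel, Commun. Math. Phys. \textbf{352}, 37 (2017).
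\bibitem{Holevo} A. S. Holevo, Theory Probab. Appl. \textbf{23}, 411 (1978).
\bibitem{Tyson} J. Tyson, J. Math. Phys. \textbf{50}, 032106 (2009).
\bibitem{Breiman} L. Breiman, \emph{Probability} (SIAM, 1992), Sec.~10.4; for the lattice case, W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II (Wiley, 1971), Sec.~XV.5.
\end{thebibliography}

\end{document}
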